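# A short proof of Shelah's theorem on CH and $2^{\aleph_1}\nrightarrow(\omega_1\cdot\omega)^2_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that CH is consistent with $2^{\aleph_1}$ being arbitrarily large and $2^{\aleph_1}\nrightarrow(\omega_1\cdot\omega)^2_2$. His forcing is built on an infinitary algebra of Erdős and Hajnal. We give a short proof that uses no algebra and no isomorphisms between conditions. The chain condition follows from counting sets modulo finite. The same argument gives $\aleph_1$ colours, the largest possible number.

## 1. Introduction

The relation $\lambda\nrightarrow[\alpha]^2_\kappa$ says that some colouring $c:[\lambda]^2\to\kappa$ takes every value on $[A]^2$ whenever $A\subseteq\lambda$ has order type $\alpha$. For $\kappa\ge2$, passing to $\min(c,1)$ gives $\lambda\nrightarrow(\alpha)^2_2$, that is, a two-colouring with no homogeneous set of type $\alpha$.

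**Theorem.** *Assume CH, and let $\lambda$ be an infinite cardinal with $\lambda^{\aleph_1}=\lambda$. There is a countably closed ($\aleph_1$-complete), $\aleph_2$-c.c. forcing $\mathbb P$ of size $\lambda$ that preserves cardinals and cofinalities and forces*
$$
\mathrm{CH},\qquad 2^{\aleph_1}=\lambda,\qquad \lambda\nrightarrow[\omega_1\cdot\omega]^2_{\aleph_1}.
$$
*In particular, $\mathbb P$ forces $\lambda\nrightarrow(\omega_1\cdot\omega)^2_2$.*

### Previous results

With two colours this is Theorem 1 of Shelah [6], and his Remark 1A gives $\aleph_0$ colours. It answered Baumgartner's question whether CH implies $\omega_3\to(\alpha)^2_2$ for all $\alpha<\omega_2$. Shelah also showed that CH implies $\omega_3\to(\omega_1\cdot n)^2_2$ for finite $n$ [6, §4], so the order type is optimal when $\lambda\ge\aleph_3$. I know of no proof of his consistency theorem other than the original one.

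### What is new

We keep three ideas from [6]:

- conditions are countable colourings carrying promises about intervals;
- one considers a least exceptional ordinal above each block of a supposed counterexample;
- a new promise is added at the end of an $\omega$-chain of conditions.

Shelah identifies the chain condition as the main point. To obtain it he takes an $\omega$-ary algebra from [1] and builds promises out of sets that are generated by each of their final segments. He chooses operations witnessing this, forms a $\Delta$-system of the closures of the domains, and makes the conditions isomorphic together with those operations. A promise almost contained in the root is then actually contained in it, and the isomorphism transfers it to the other conditions. The restriction on promises also complicates the final argument. The blocks and the sequence of exceptional ordinals must be thinned, and generation in the algebra must be arranged along the chain.

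Our observation is that promises need not be contained in the root, or even in the domain of their own condition. It suffices that only $\aleph_1$ promises be *almost* contained in any countable set. We achieve this by allowing one set from each class modulo finite. Every countably infinite set is then usable after a finite change. The algebra, the self-generating sets, the isomorphisms and both thinning steps all disappear. The increase to $\aleph_1$ colours is a by-product.

Choosing representatives modulo finite is an old device. It underlies the Gabay–O'Connor solution of the infinite hat puzzle (see [4]), and a similar choice appears in the Galvin–Prikry proof [3] of the Erdős–Hajnal theorem.

### Tools and notation

Besides basic facts about forcing [5], we use two textbook results.

- **The $\Delta$-system lemma** [5]. Under CH, every sequence of $\aleph_2$ countable sets has a subsequence of length $\omega_2$ in which any two terms have the same intersection.
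- **The Erdős–Rado theorem** [2]. We have $(2^{\aleph_1})^+\to(\omega_2)^2_2$. This is used only to compute $2^{\aleph_1}$.

Write $x\subseteq^*y$ if $x\setminus y$ is finite, and $x=^*y$ if $x\subseteq^*y\subseteq^*x$. Given a colouring of some pairs, call $\xi$ an *$i$-neighbour* of $\gamma$ if $\xi\ne\gamma$ and the pair $\{\gamma,\xi\}$ has been given colour $i$. Stronger conditions are smaller.

## 2. The forcing

Fix a family $T$ of countably infinite subsets of $\lambda$ containing exactly one member of each $=^*$-class of such sets.

A *promise* is a triple $(x,I,i)$ in which

- $x\in T$ and $i<\omega_1$;
- $I$ is an interval $[\eta,\beta)$, where $\beta\in x$ and $\eta$ is the supremum of a subset of $x$.

The promise is *on* a set $r$ if $x\subseteq^*r$. In that case $x$ is determined by $x\cap r$, since it is the only member of $T$ almost equal to that set. Each $x$ admits at most $2^{\aleph_0}$ intervals $I$. So CH gives:

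$$
\text{There are at most $\aleph_1$ promises on any countable set.}\tag{1}
$$

A *condition* in $\mathbb P$ is a triple $p=(w_p,c_p,S_p)$, where $w_p\subseteq\lambda$ is countable, $c_p:[w_p]^2\to\omega_1$, and $S_p$ is a countable set of promises on $w_p$, such that:

$$
\text{If $(x,I,i)\in S_p$, every $\gamma\in w_p\cap I$ has infinitely many $i$-neighbours in $x$.}\tag{2}
$$

Put $q\le p$ if $w_q\supseteq w_p$, $c_q\supseteq c_p$ and $S_q\supseteq S_p$.

The coordinatewise union of a decreasing $\omega$-sequence of conditions is a condition, so $\mathbb P$ is countably closed. Also $|\mathbb P|=\lambda^{\aleph_0}=\lambda$.

**Lemma.** *Let $p,q\in\mathbb P$ and $r=w_p\cap w_q$. Suppose that $c_p$ and $c_q$ agree on $[r]^2$, and that $S_p$ and $S_q$ contain the same promises on $r$. Then $p$ and $q$ are compatible.*

*Proof.* Let $w=w_p\cup w_q$. We must extend $c_p\cup c_q$ to $[w]^2$ so that (2) holds for each $s=(x,I,i)\in S_p\cup S_q$ and each $\gamma\in w\cap I$.

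If $s$ and $\gamma$ both come from $p$, or both from $q$, the requirement already holds. Otherwise, up to symmetry, $s\in S_p\setminus S_q$ and $\gamma\in w_q\setminus w_p$. Then $s$ is on $w_p$ but not on $r$, so $x\cap(w_p\setminus r)$ is infinite. For every $\xi$ in this set, the pair $\{\gamma,\xi\}$ is still uncoloured.

List these countably many requirements $(s,\gamma)$ in an $\omega$-sequence, each infinitely often. At each step, for the listed requirement, give colour $i$ to one uncoloured pair $\{\gamma,\xi\}$ with $\xi\in x\cap w$. This is possible because the earlier steps used only finitely many pairs. Finally, give all remaining pairs colour $0$. ∎

**The chain condition.** Given $\aleph_2$ conditions, we may assume that their sets $w_p$ form a $\Delta$-system with root $r$. By CH and (1), there are at most $\aleph_1^{\aleph_0}=\aleph_1$ possibilities for
$$
\bigl(c_p\restriction[r]^2,\ \{s\in S_p:s\text{ is on }r\}\bigr).
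$$
Two of the conditions give the same pair, and the Lemma makes them compatible. Thus $\mathbb P$ is $\aleph_2$-c.c.

**The generic colouring.** For any $p\in\mathbb P$ and countable $y\subseteq\lambda$, some $q\le p$ has $y\subseteq w_q$. Indeed, there are no promises on $\emptyset$, so the Lemma applies to $p$ and $(y\setminus w_p,\mathbf 0,\emptyset)$, where $\mathbf 0$ is the constant colouring.

Hence a generic filter $G$ gives a total colouring $c=\bigcup_{p\in G}c_p:[\lambda]^2\to\omega_1$. By (2) it keeps all promises:

$$
\text{If $p\in G$ and $(x,I,i)\in S_p$, every $\gamma\in I$ has infinitely many $i$-neighbours in $x$.}\tag{3}
$$

## 3. Every set of type $\omega_1\cdot\omega$ takes every colour

Suppose that, in a generic extension, $A\subseteq\lambda$ has type $\omega_1\cdot\omega$ and no pair from $A$ has colour $i$. Split $A$ into consecutive blocks $A_0<A_1<\cdots$ of type $\omega_1$, and let $\delta_n=\sup A_n$.

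Let $\beta_n$ be the least ordinal $\ge\delta_n$ that has only finitely many $i$-neighbours in $A$. Since $\min A_{n+1}$ has none,
$$
\delta_n\le\beta_n\le\min A_{n+1}<\delta_{n+1}.
$$
In particular the $\beta_n$ are distinct. Put $b=\{\beta_n:n<\omega\}$ and $J=\bigcup_n[\delta_n,\beta_n)$. Then:

**(A)** Every point of $J$ has infinitely many $i$-neighbours in $A$.

**(B)** Only countably many points of $A$ have an $i$-neighbour in $A\cup b$.

Statement (A) is the minimality of the $\beta_n$. Statement (B) holds because $A$ omits colour $i$ and each $\beta_n$ has only finitely many $i$-neighbours in $A$. We shall add a promise that contradicts (B).

**Collecting witnesses.** Return to the ground model. Since $\mathbb P$ adds no countable sequences of ordinals, we can fix a condition $p_0$ that forces all of the above for a name $\dot A$, and that decides $i$ and all the $\delta_n$ and $\beta_n$. We may assume $b\subseteq w_{p_0}$. Each $\delta_n$ has uncountable cofinality, since this is forced.

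We construct $p_0\ge p_1\ge\cdots$. Given $p_k$, in any generic extension containing it there are a countable set $a_k\subseteq A$ and points $\alpha_{n,k}\in a_k\cap A_n$, for $n<\omega$, such that:

**(C)** Every point of $w_{p_k}\cap J$ has infinitely many $i$-neighbours in $a_k$.

**(D)** For each $n$, every point of $w_{p_k}\cap\delta_n$ is below $\alpha_{n,k}$.

This follows from (A) and the countability of $w_{p_k}$. Choose $p_{k+1}\le p_k$ that decides such $a_k$ and $\langle\alpha_{n,k}:n<\omega\rangle$ and has $a_k\subseteq w_{p_{k+1}}$. Then (C) holds for the colouring $c_{p_{k+1}}$, which colours all the relevant pairs.

Let $q$ be the union of the $p_k$, and let $a=\bigcup_k a_k$. Then $a\cup b\subseteq w_q$, and $q$ forces $a\subseteq\dot A$.

**Adding the promise.** Take $x\in T$ with $x=^*a\cup b$. The $\beta_n$ are distinct, the sets $\{\alpha_{n,k}:k<\omega\}$ are pairwise disjoint, and $x$ omits only finitely many points of $a\cup b$. So we can fix $n$ such that $x$ contains $\beta_n$ and every $\alpha_{n,k}$. Put
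$$
\eta=\sup_k\alpha_{n,k}<\delta_n,\qquad I=[\eta,\beta_n).
$$
Then $(x,I,i)$ is a promise on $w_q$.

By (D), $w_q$ has no points in $[\eta,\delta_n)$, so $w_q\cap I\subseteq J$. By (C), every point of $w_q\cap I$ has infinitely many $i$-neighbours in $a$ under $c_q$, and hence infinitely many in $x$. Therefore
$$
q'=\bigl(w_q,\ c_q,\ S_q\cup\{(x,I,i)\}\bigr)
$$
is a condition extending $q$.

Consider a generic extension containing $q'$. By (3), every point of $I$ has infinitely many $i$-neighbours in $x$, and hence in $a\cup b\subseteq A\cup b$. But $I$ contains the uncountable set $A_n\setminus\eta$. This contradicts (B).

Thus $\mathbb P$ forces $\lambda\nrightarrow[\omega_1\cdot\omega]^2_{\aleph_1}$.

## 4. Cardinal arithmetic

Since $\mathbb P$ is countably closed and $\aleph_2$-c.c., it preserves cardinals and cofinalities. It adds no reals, so it preserves CH.

There are at most $(\lambda^{\aleph_1})^{\aleph_1}=\lambda$ nice names for subsets of $\omega_1$, so $2^{\aleph_1}\le\lambda$ in the extension. If $2^{\aleph_1}<\lambda$ held there, the Erdős–Rado theorem would give $\lambda\to(\omega_2)^2_2$, contrary to §3. Hence $2^{\aleph_1}=\lambda$, and the Theorem is proved. ∎
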